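\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Rk}[Lem]{Remark}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\num}{\addtocounter{Lem}{1}\tag{\theLem}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PrC}{\mathrm{Pr}_{\mathcal{C}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Strict Brauer classes of Lubin-Tate spectra]{Strict Brauer classes and the categorical\\ Galois theory of Lubin-Tate spectra}
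\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Lubin-Tate spectrum of height $n \geq 1$ with residue field $\overline{\F}_p$, and let $\cC$ be the category of $K(n)$-local $E$-modules. It is known that $E$ has no nontrivial faithful Galois extensions in $\cC$, even when $\pi$-finite Galois groups are allowed. At height zero, this kind of closedness can be lost on passing from a ring to its category of modules. Keidar has conjectured that it is not lost for $E$; that is, that $\cC$ is Galois-closed among presentable $\cC$-linear categories. We prove this conjecture for every $n$ and every $p \geq 5$. To do so, we show that for each prime $\ell$, every map from $H\Z/\ell$ to the spectrum of invertible $\cC$-linear categories is null. The categories involved are not assumed to be compactly generated. The primes $2$ and $3$ are not treated.
\end{abstract}

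\maketitle

\section{Introduction}

Let $p$ be a prime, let $n \geq 1$, and let $k$ be an algebraically closed field of characteristic $p$. Also, let $E = E(k)$ be the Lubin-Tate spectrum of a formal group of height $n$ over $k$, so that
\[\pi_\ast E = W(k)[[u_1, \ldots, u_{n-1}]][u^{\pm 1}].\]
We set $u_0 = p$ and $\mathfrak{m} = (u_0, \ldots, u_{n-1})$. Throughout, ``category'' means $\infty$-category. Let $\cC$ be the symmetric monoidal category of $K(n)$-local $E$-modules, and let $\PrC$ be the symmetric monoidal category of $\cC$-modules in presentable categories. The invertible objects of $\cC$ and of $\PrC$ form connective spectra $\pic(E)$ and $\br(E)$, respectively, and
\[\tau_{\geq 1}\br(E) \simeq \Sigma \pic(E).\]

Rognes's definition of a Galois extension \cite{Rognes} makes sense in both $\cC$ and $\PrC$, and the Galois group can be allowed to have finitely many nontrivial finite homotopy groups (see \cite[Definition 2.25]{BCSY}). For a class of symmetric monoidal categories $\mathcal{E}$ that includes these two, Keidar shows in \cite[Theorem A]{Keidar} that the faithful extensions of the unit (with suitably truncated Galois groups) are classified by a pro-space $\Pi\mathcal{E}$. The unit is said to be {\em Galois-closed} in $\mathcal{E}$ if $\Pi \mathcal{E}$ is contractible.

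For example, let $k = \overline{\F}_p$. Then, by \cite[Theorem 6.3]{Keidar}, which rests on a computation of Burklund, Schlank, and Yuan \cite{BSY}, $E$ is Galois-closed in $\cC$. It is natural to ask whether $\cC$, in turn, is Galois-closed in $\PrC$.

The analogous questions in characteristic zero show that the answer is not formal. The field $\mathbb{C}$ is Galois-closed, but super vector spaces form a nontrivial Galois extension of complex vector spaces (see \cite{Deligne, JF}). Similarly, by \cite[Theorem C]{Keidar}, the derived category of $\mathbb{C}$ has a tower of Galois extensions, obtained by adjoining roots of $\Sigma^2\mathbb{C}$. On the other hand, by \cite[Theorem 1.5]{Keidar}, the category of modules over $\overline{\mathbb{Q}}[u^{\pm 1}]$, the height zero counterpart of $\cC$, is Galois-closed. Keidar conjectures that the same is true at every positive height \cite[Conjecture 1.4]{Keidar}. Our main result is the following.

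\begin{Thm}\label{closed}
Let $p \geq 5$ and $k = \overline{\F}_p$. Then, for every $n \geq 1$, the category $\cC$ is Galois-closed in $\PrC$; that is, $\Pi\PrC$ is contractible.
\end{Thm}

The conjecture is stated for all primes, and we do not prove it for $p = 2$ or $p = 3$ (see Remark \ref{small}). It was proposed as a strengthening of the orientability conjecture \cite[Conjecture 7.10]{BCSY}, which it implies by \cite[Proposition 4.5]{Keidar}. The orientability conjecture concerns $\pic(E)$, whereas Theorem \ref{closed} also involves $\pi_0\br(E)$. We obtain Theorem \ref{closed} from the next result.

\begin{Thm}\label{main}
Let $p \geq 5$, let $n \geq 1$, and let $k$ be any algebraically closed field of characteristic $p$. Then, for every prime $\ell$, every map of spectra $H\Z/\ell \to \br(E)$ is null.
\end{Thm}

The deduction is as follows. Put $n_p = n$, and put $n_\ell = 0$ for $\ell \neq p$. Since $\Pi\cC$ is contractible, \cite[Proposition 1.2]{Keidar} shows that $\Pi\PrC$ is simply connected, and \cite[Theorem 1.8]{Keidar}, applied to $\cC$, gives
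\[\Map(H\Z/\ell, \pic(E)) \simeq K(\Z/\ell, n_\ell + 1).\]
The same theorem, applied to $\PrC$, says that $\Pi\PrC$ is contractible if and only if
\[\Map(H\Z/\ell, \br(E)) \simeq K(\Z/\ell, n_\ell + 2)\]
for every $\ell$. The loop space of the second mapping space is the first one, so all that is needed is the connectedness asserted in Theorem \ref{main}. (In \cite{Keidar}, presentable categories are taken to be $\kappa$-compactly generated, for a fixed uncountable $\kappa$. This replaces $\br(E)$ by a union of components, and Theorem \ref{main} passes to such a union.)

The closest earlier work on $\pi_0\br(E)$ is that of Hopkins and Lurie \cite{HL}. For odd $p$, they show that the Brauer group of Azumaya algebras in $\cC$ is the product of the Brauer-Wall group of $k$ with a complete filtered group whose graded pieces are $\mathfrak{m}^s/\mathfrak{m}^{s+1}$, for $s \geq 2$. There are three reasons why this description does not give Theorem \ref{main}. An invertible category is not, by definition, the category of modules over an Azumaya algebra. Also, all the graded pieces are killed by $p$, so the existence of $p$-torsion depends on the extensions between them. Finally, a map from $H\Z/\ell$ that vanishes on $\pi_0$ need not be null.

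To describe how we deal with these three points, we need one definition.

\begin{Def}\label{graded}
A map $\xi \colon H\Z/\ell \to \br(E)$ is the same thing as a symmetric monoidal functor $\Z/\ell \to \PrC$, which we write as $i \mapsto \cD_i$. The {\em graded extension} associated to $\xi$ is the colimit of this functor,
\[\cD = \bigoplus_{i \in \Z/\ell} \cD_i.\]
It is a stable presentably symmetric monoidal category, with $\cD_0 = \cC$, whose tensor product induces equivalences $\cD_i \otimes_{\cC} \cD_j \simeq \cD_{i+j}$. The objects of $\cD_i$ are said to have {\em degree} $i$.
\end{Def}

We fix $\ell$, $\xi$, and $\cD$ for the rest of the paper, and we prove the following statements:
\begin{itemize}
\item[(a)] for every $p$, there is a nonzero dualizable object of degree one;
\item[(b)] if $p \geq 5$, then there is an invertible object of degree one;
\item[(c)] if $p$ is odd and there is an invertible object of degree one, then $\xi$ becomes null after an extension of $k$; and
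\item[(d)] under the hypotheses of (c), $\xi$ is already null.
\end{itemize}
Here, (a) is Lemma \ref{dualizable}, (b) is Theorem \ref{invertible}, (c) is Lemma \ref{split}, and (d) follows from Lemma \ref{fields}.

Most of the work is in (b). Following the method of \cite{HL}, we deform $\cD$ in Section \ref{synthetic} to a category with a $t$-structure, and we lift an invertible object up the Postnikov tower of the unit. Whenever two consecutive steps of the tower form a single square-zero extension, the obstruction is an $\ell$-torsion element of an extension of $\mathfrak{m}^s/\mathfrak{m}^{s+1}$ by $\mathfrak{m}^{s+1}/\mathfrak{m}^{s+2}$, and its leading term has to vanish. This reasoning, which is given in Section \ref{lifting}, misses the cases $s = 2$ and $s = 3$. In Section \ref{low}, we reach these two cases by using a different filtration, on a cosimplicial resolution of the unit. This is where we need $p \geq 5$.

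\section{Graded extensions always contain dualizable objects}

In this section, $p$ is any prime. Let
\[K = E/u_0 \otimes \cdots \otimes E/u_{n-1}.\]
Recall that $K$ is a dualizable compact generator of $\cC$, with dual $K^\vee \simeq \Sigma^{-n}K$. Thus, $K \otimes -$ is conservative on $\cD$. Also, $K$ admits the structure of an associative $E$-algebra (see \cite{Angeltveit}), and $\pi_\ast K = k[u^{\pm 1}]$ is a graded field. Hence, for $X \in \cC$, the object $K \otimes X$ is a sum of copies of $K$ and $\Sigma K$, and the sum is finite if $X$ is dualizable.

We call a morphism $f$ {\em regular} if $f \simeq fsf$ for some $s$. Regular morphisms are preserved by functors and are closed under retracts. If $f$ is any morphism of $\cC$, then $K \otimes f$ is regular, since it is a map of $K$-modules.

A morphism $f \colon X \to X'$ in $\cD$ is of {\em trace class} if there are maps $\epsilon \colon X \otimes X^\ast \to E$ and $\eta \colon E \to X^\ast \otimes X'$, for some object $X^\ast$, such that $f \simeq (\epsilon \otimes 1)(1 \otimes \eta)$. These morphisms form a two-sided ideal, which is stable under tensoring with dualizable objects. An object whose identity is of trace class is dualizable (see \cite[Section III.1]{LMS}).

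The next result is in the spirit of Stefanich's work on invertible categories over fields and rings \cite{Stefanich}.

\begin{Lem}\label{dualizable}
The category $\cD$ contains a nonzero dualizable object of degree one.
\end{Lem}

\begin{proof}
Since $\cD_1 \otimes_\cC \cD_{-1} \simeq \cC$ is generated under colimits by tensor products, there are $X \in \cD_1$ and $Y \in \cD_{-1}$ with $X \otimes Y \neq 0$. After replacing $X$ by $K \otimes X$, we can write $X \otimes Y$ as a nonempty sum $\bigoplus_\alpha K_\alpha$ of shifts of $K$.

If $f$ is any morphism of $\cD_1$, then $K \otimes f$ is regular. Indeed, $f \otimes Y$ lies in $\cC$, so that $K \otimes f \otimes Y \otimes X$ is regular, and it has a shift of $K \otimes f$ as a retract.

Now exchange the two copies of $X$ in $X \otimes X \otimes Y \simeq \bigoplus_\alpha X \otimes K_\alpha$, and let
\[f_{\alpha\beta} \colon X \otimes K_\alpha \to X \otimes K_\beta\]
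be the matrix entries of this automorphism. The functor $\pi_\ast(K \otimes Y \otimes -)$ on $\cD_1$ preserves sums and does not vanish on $X \otimes X \otimes Y$. Therefore, $g = K \otimes f_{\alpha\beta}$ is nonzero for some $\alpha$ and $\beta$.

The map $f_{\alpha\beta}$ is of trace class, with auxiliary object $K_\alpha^\vee \otimes Y \otimes K_\beta^\vee$. For $\epsilon$, we take the product of the evaluation of $K_\alpha$ with the adjoint of the projection $X \otimes Y \to K_\beta$. For $\eta$, we take the product of the adjoint of the inclusion $K_\alpha \to X \otimes Y$ with the coevaluation of $K_\beta$. Thus, $g$ is nonzero, regular, and of trace class.

Choose $s$ with $gsg \simeq g$. Then $sg$ is a nonzero idempotent of trace class. It splits, because the homotopy category of $\cD_1$ is triangulated and has countable sums. The identity of its image is of trace class, so the image is the desired object.
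\end{proof}

\section{A synthetic deformation of a graded extension}\label{synthetic}

The construction in this section is the category of synthetic $E$-modules of \cite{HL} (see also \cite{Pstragowski}), with $\cD$ in place of $\cC$. The prime $p$ is still arbitrary.

Let $\cP \subset \cD$ be the essentially small category of dualizable objects, and let $\cM \subset \cP$ consist of the retracts of the objects $K \otimes X$, for $X \in \cP$. Let $\cS^+$ and $\cS$ be the categories of additive contravariant functors from $\cP$ and from $\cM$, respectively, to spectra. Day convolution makes $\cS^+$ symmetric monoidal, and the functor
\[\nu \colon \cP \to \cS^+, \ \ \ X \mapsto \tau_{\geq 0}\hom(-,X)\]
is symmetric monoidal, where $\hom$ denotes the mapping spectrum. By the Yoneda lemma and duality,
\begin{equation}\label{day}\num
(F \otimes \nu X)(P) \simeq F(P \otimes X^\vee).
\end{equation}
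Restriction $\cS^+ \to \cS$ is a localization whose kernel, by (\ref{day}), is the tensor ideal of all $F$ with $F \otimes \nu K \simeq 0$. Hence, $\cS$ inherits a symmetric monoidal structure. From now on, we regard $\nu X$ as an object of $\cS$, so that (\ref{day}) holds for $P \in \cM$. We write $\one = \nu E$ for the unit and put $\Gamma(F) = \hom(\one, F)$.

We will use the following properties of $\cS$.
\begin{itemize}
\item[$\bullet$] Limits and colimits are computed pointwise. The pointwise $t$-structure is left and right complete. Its connective part $\cS_{\geq 0}$ contains $\one$ and is closed under tensor products, since it is generated under colimits by the $\nu P$, for $P \in \cM$.
\item[$\bullet$] By (\ref{day}), each functor $\nu X \otimes -$ is $t$-exact and preserves limits. Also,
\begin{equation}\label{gammaK}\num
\Gamma(\nu K \otimes F) \simeq F(K^\vee).
\end{equation}
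The functor $\nu K \otimes -$ is conservative, because $K$ is a retract of $K \otimes K \otimes K^\vee$.
\item[$\bullet$] The grading of $\cD$ induces a $\Z/\ell$-grading of $\cS$, which is compatible with tensor products.
\item[$\bullet$] The inclusion $\cP \subset \cD$ extends to a colimit-preserving symmetric monoidal functor $\cS^+ \to \cD$. Since $K \otimes -$ is conservative on $\cD$, it factors through a symmetric monoidal functor $\mathrm{Re} \colon \cS \to \cD$, which preserves degrees.
\end{itemize}

Let $T = \nu(\Sigma E)$. Then $T^2 \simeq \one$, and the symmetry of $T \otimes T$ is $-1$. By (\ref{day}), the $1$-connective cover of $\one$ has the form $t \colon \Sigma T^{-1} \to \one$, and $t^j \colon \Sigma^j T^{-j} \to \one$ is the $j$-connective cover. We set
\[R_j = \tau_{<j}\one, \ \ \ \ \ A^{s,w} = \pi_{-s}\Gamma(T^{-w} \otimes R_1).\]
Each $R_j$ is a commutative algebra, and $A^{s,w} = 0$ for $s < 0$.

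If $P \in \cM$, then $\pi_\ast\hom(P,E)$ is a retract of the homotopy of a $K$-module, so it is killed by $\mathfrak{m}$. Thus, the homotopy objects of $\one$ take values in $k$-vector spaces, and for each $i$, there is a cofiber sequence
\[\Sigma^{-1}T \overset{x_i}{\longrightarrow} \one \longrightarrow \nu(E/u_i) \longrightarrow T.\]
By mapping this sequence to the corresponding sequence of nonconnective mapping spectra, we see that $tx_i = \pm u_i$. We also write $x_i$ for the resulting element of $A^{1,1}$.

\begin{Lem}\label{polynomial}
The monomials in $x_0, \ldots, x_{n-1}$ form a basis of $A^{\ast,\ast}$ over $A^{0,\ast} = \pi_\ast K$. In particular, $A^{s,w} = 0$ unless $s \equiv w \pmod 2$.
\end{Lem}

\begin{proof}
Let $A_m$ be the bigraded homotopy, defined as above, of $R_1/(x_0, \ldots, x_{m-1})$. For $m = n$, this object is $\nu K \otimes R_1$, so (\ref{gammaK}) gives $A_n = \pi_\ast K$, concentrated in $s = 0$. Suppose that the monomials in $x_{m+1}, \ldots, x_{n-1}$ form a basis of $A_{m+1}$. Then $A_m \to A_{m+1}$ is onto, and hence, $x_m$ acts injectively on $A_m$, with cokernel $A_{m+1}$. Since $A_m$ vanishes for $s < 0$, the monomials in $x_m, \ldots, x_{n-1}$ form a basis of $A_m$. The case $m = 0$ is the lemma.
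\end{proof}

Since $\pi_m\Gamma(\Sigma^j\pi_j\one) = A^{j-m,j}$, each spectrum $\Gamma(\tau_{[a,b]}\one)$ has homotopy only in even degrees. Thus, with $G_a = \pi_{-2}\Gamma(\tau_{[a,a+1]}\one)$, there is an exact sequence
\[0 \to A^{a+3,a+1} \to G_a \to A^{a+2,a} \to 0.\]

\begin{Lem}\label{torsion}
For each $a \geq 0$, every element of $G_a$ that is killed by $\ell$ maps to zero in $A^{a+2,a}$.
\end{Lem}

\begin{proof}
The group $G_a$ is killed by $p^2$, so we can assume that $\ell = p$. We have $\tau_{[a,a+1]}\one \simeq \Sigma^aT^{-a} \otimes R_2$, and multiplication by $t$ on $R_2$ is the composition
\[\Sigma T^{-1} \otimes R_2 \to \Sigma T^{-1} \otimes R_1 \simeq \tau_{\geq 1}R_2 \to R_2.\]
Since $p = \pm tx_0$, the map $A^{a+2,a} \to A^{a+3,a+1}$ induced by multiplication by $p$ on $G_a$ is $\pm x_0$. By Lemma \ref{polynomial}, it is injective.
\end{proof}

\section{Lifting invertible modules along a filtration}\label{lifting}

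In this section and the next, an {\em algebra} is a commutative algebra in $\cS_{\geq 0}$ of degree zero. Given an algebra $Q$, we let $\Pic(Q)$ be the grouplike $E_\infty$-space of invertible objects of $\Mod_Q(\cS_{\geq 0})$ that are concentrated in a single degree $i \in \Z/\ell$.

A {\em filtered algebra} $Q$ is a diagram $\cdots \to F^1 \to F^0 = Q$ of degree zero objects of $\cS_{\geq 0}$, with the structure of a commutative algebra for Day convolution. We put $\gr^s = F^s/F^{s+1}$. For example, every algebra has the Whitehead filtration $F^s = \tau_{\geq s}Q$.

The following is standard deformation theory (compare \cite[Section 7.4.1]{HA}, \cite[Section 16.2]{SAG}, and \cite{HL}). We include the argument, since we need it for filtrations other than the Whitehead filtration.

\begin{Lem}\label{fiber}
Let $Q$ be a filtered algebra and let $1 \leq a < b \leq 2a$. There is a fiber sequence of grouplike $E_\infty$-spaces
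\[\Pic(Q/F^b) \to \Pic(Q/F^a) \overset{o}{\longrightarrow} \Omega^\infty\Sigma^2\Gamma(F^a/F^b),\]
which is natural in $Q$ and in $b$.
\end{Lem}

\begin{proof}
We first work with filtered objects of $\cS$. The functor $q_b$ that replaces $F^s$ by $F^s/F^b$ for $s \leq b$, and by zero for $s \geq b$, is a localization. Its kernel consists of the objects whose associated graded lies in weights $\geq b$, and this is a tensor ideal. Thus, $Q' = q_aQ$ is a filtered $Q$-algebra.

Let $I$ be the fiber of $Q \to Q'$. The augmented $Q'$-algebra $Q' \otimes_Q Q'$ has augmentation ideal $Q' \otimes_Q \Sigma I$, which lies in weights $\geq a$, and its module of derived indecomposables is the cotangent complex $L_{Q'/Q}$. Both maps in
\[\Sigma I \to Q' \otimes_Q \Sigma I \to L_{Q'/Q}\]
are equivalences in weights $< 2a$. For the first, the fiber is $I \otimes_Q \Sigma I$. For the second, the corresponding statement is clear for a free augmented algebra on a module in weights $\geq a$, and it passes to geometric realizations. We obtain a derivation $L_{Q'/Q} \to q_bL_{Q'/Q} \simeq \Sigma q_bI$, whose associated square-zero extension is $q_bQ$. By passing to $F^0$, we see that $Q/F^b$ is a square-zero extension of $Q/F^a$ by $F^a/F^b$, naturally in $Q$ and $b$.

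Now let $\widetilde{R} = R \times_{R \oplus \Sigma J} R$ be any square-zero extension of algebras, with $J$ connective. Then $\Mod_{(-)}(\cS_{\geq 0})$ preserves this pullback. Indeed, the comparison functor is fully faithful, with right adjoint $(M_0, M_1, M_{01}) \mapsto M_0 \times_{M_{01}} M_1$. This right adjoint is conservative, because the lowest nonzero homotopy objects of $M_0$ and $M_1$ both map isomorphically to that of $M_{01}$.

Write $\Pic(R \oplus J) \simeq \Pic(R) \times N(J)$. Then the pullback square exhibits $\Pic(\widetilde{R})$ as the fiber of an $E_\infty$-map $\Pic(R) \to N(\Sigma J)$. The same argument, applied to a trivial extension, gives $N(\Sigma J) \simeq \Omega N(\Sigma^2J)$. This is the space of automorphisms of the module $R \oplus \Sigma^2 J$ that reduce to the identity of $R$; that is, it is $\Omega^\infty\Sigma^2\Gamma(J)$. The two $E_\infty$-structures on it agree, since it is a product-preserving functor of $J$.
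\end{proof}

We will also use cosimplicial filtered algebras. For these, $\Pic$ and $\Gamma$ denote the totalizations of the levelwise constructions. By naturality, Lemma \ref{fiber} holds for them as well.

\begin{Def}
An algebra, or a cosimplicial algebra, $Q$ is {\em standard} if every point of $\Pic(Q)$ of degree zero is equivalent to $Q$ or to $T \otimes Q$.
\end{Def}

\begin{Lem}\label{step}
Let $Q$ be a filtered algebra or a cosimplicial filtered algebra, and let $a \geq 1$. Suppose that $Q/F^a$ is standard and that $\pi_{-1}\Gamma(\gr^a) = 0$. Then $Q/F^{a+1}$ is standard. Furthermore, every $M \in \Pic(Q/F^a)$ lifts to $\Pic(Q/F^{a+1})$, whenever one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\pi_{-2}\Gamma(\gr^a) = 0$; or
\item[(ii)] $a \geq 2$, and every element of $\pi_{-2}\Gamma(F^a/F^{a+2})$ that is killed by $\ell$ maps to zero in $\pi_{-2}\Gamma(\gr^a)$.
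\end{enumerate}
\end{Lem}

\begin{proof}
Lemma \ref{fiber}, with $b = a+1$, shows that $\pi_0\Pic(Q/F^{a+1}) \to \pi_0\Pic(Q/F^a)$ is injective, and that it is surjective in case (i). The injectivity gives the first assertion.

In case (ii), we can take $b = a+2$. The module $M^{\otimes \ell}$ has degree zero, so it is $Q/F^a$ or $T \otimes Q/F^a$, and both of these lift to $Q/F^{a+2}$. Hence, in $\pi_{-2}\Gamma(F^a/F^{a+2})$,
\[\ell \cdot o(M) = o(M^{\otimes \ell}) = 0.\]
The image of $o(M)$ in $\pi_{-2}\Gamma(\gr^a)$ is therefore zero, and this image is the obstruction to lifting $M$ to $Q/F^{a+1}$.
\end{proof}

For the Whitehead filtration of $\one$, Lemma \ref{torsion} gives condition (ii) for every $a \geq 2$. It remains to get as far as $R_2$.

\section{The first two stages of the Postnikov tower}\label{low}

Throughout this section, we assume that $p \geq 5$. We begin by making $\nu K$ commutative in a range.

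Let $W_i = \nu(E/u_i)$, regarded as an object under $\one$, and let $W$ be the coproduct of $W_0, \ldots, W_{n-1}$ under $\one$. Let $B$ be the free commutative algebra on the pointed object $\one \to W$, and put $B_j = \tau_{<j}B$. Thus, $B$ is the tensor product of the free algebras $B(i)$ on the pointed objects $W_i$, and there is a map $\nu K = \bigotimes_i W_i \to B$. We write $\Sym^s X = (X^{\otimes s})_{h\Sigma_s}$.

\begin{Lem}\label{flat}
The object $\Sym^sT$ is $3$-connective for every $s \geq 2$. Also, for $j \leq 3$, the map $\nu K \otimes R_j \to B_j$ is an equivalence.
\end{Lem}

\begin{proof}
The group $\Sigma_s$ acts on the homotopy objects of $T^{\otimes s}$ through the sign. Hence, $\Sym^s T = 0$ for $2 \leq s < p$.

The group $H_m(\Sigma_p; \mathrm{sgn} \otimes \F_p)$ consists of the coinvariants of $\F_p^\times$ acting on $H_m(\Z/p; \F_p) \otimes \mathrm{sgn}$. The action on $H_{2r-1}$ and $H_{2r}$ is by $r$th powers, and the sign is the $\frac{p-1}{2}$th power. Therefore, $\Sym^pT$ is $(p-2)$-connective, and $\pi_{p-2}\Sym^pT \cong T \otimes R_1$.

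If $s = pm + r$, with $0 \leq r < p$, then $(\Sigma_p \wr \Sigma_m) \times \Sigma_r$ contains a Sylow $p$-subgroup of $\Sigma_s$. Thus, $\Sym^sT$ is a retract of $\Sym^m(\Sym^pT) \otimes \Sym^rT$. It follows that, for $s \geq 2$, $\Sym^sT$ is $4$-connective, unless $p = 5$ and $s \in \{5,6\}$, in which case it is $3$-connective.

For the second assertion, it suffices to show that $W_i \to B(i)$ is an isomorphism on $\pi_{\leq 2}$. The algebra $B(i)$ has the usual exhaustive multiplicative filtration $U_0 \to U_1 \to \cdots$, with $U_1 = W_i$ and $U_s/U_{s-1} \simeq \Sym^sT$. So we only have to check that, when $p = 5$, the boundary map $\pi_3\Sym^sT \to \pi_2U_{s-1}$ vanishes for $s = 5$ and $s = 6$.

For $s = 5$, it is a map $T \otimes R_1 \to \pi_2W_i \cong R_1/x_i$. Such maps form the part of $A^{\ast,\ast}/x_i$ in bidegree $(0,1)$, which is zero by Lemma \ref{polynomial}. Hence, $\pi_3U_5 \to \pi_3\Sym^5T$ is onto. Then both maps in
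\[\pi_3(U_1 \otimes U_5) \to \pi_3(T \otimes \Sym^5T) \to \pi_3\Sym^6T\]
are onto, and their composition factors through $\pi_3U_6$. This gives the case $s = 6$.
\end{proof}

\begin{Lem}\label{base}
For $1 \leq j \leq 3$, the algebra $B_j$ is standard, and $\Pic(B_j)$ has a point of degree one.
\end{Lem}

\begin{proof}
By Lemma \ref{flat} and (\ref{gammaK}),
\begin{equation}\label{gammaB}\num
\Gamma(T^{-w} \otimes B_1) \simeq \pi_wK,
\end{equation}
a discrete spectrum. Thus, Lemma \ref{step}, with condition (i), applies to the Whitehead filtration of $B_j$, and it is enough to treat $j = 1$.

For a $B_1$-module $N$, the spectrum $\Gamma(N)$ is naturally a retract of $\Gamma(B_1 \otimes_{R_1} N) \simeq N(K^\vee)$. Hence, $\Gamma$ preserves sums of $B_1$-modules. Also, if $N$ has degree zero and $\Gamma(N) \simeq \Gamma(T \otimes N) \simeq 0$, then $N \simeq 0$. Indeed, $\nu K$ is a finite extension of copies of $\one$ and $T$, so $N$ vanishes on all shifts of $K^\vee$, and these generate the degree zero part of $\cM$ under finite sums and retracts.

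By choosing bases of $\pi_\ast\Gamma(N)$ and $\pi_\ast\Gamma(T \otimes N)$, we conclude that every $B_1$-module of degree zero is a sum of suspensions of $B_1$ and $T \otimes B_1$. In particular, $B_1$ is standard.

Let $\cV$ be the category of retracts of the $B_1$-modules $B_1 \otimes \nu X$, for $X \in \cP$. This is an ordinary rigid symmetric monoidal $k$-linear category. The maps from $B_1 \otimes \nu X$ to $B_1 \otimes \nu Y$ form the finite-dimensional vector space $\pi_0\hom(E, K \otimes X^\vee \otimes Y)$. By the previous paragraph, and since the symmetry of $T \otimes T$ is $-1$, the degree zero part of $\cV$ is the category of finite-dimensional super vector spaces.

By Lemma \ref{dualizable}, $\cV$ has a nonzero object of degree one, and hence, an indecomposable object $S$ of degree one. Let $H = S \otimes S^\vee$ be its superalgebra of endomorphisms. The unit of $H$ is nonzero, so it is split injective. Thus, any map $f \colon T^w \otimes S \to S$ is a retract of $(f \otimes S^\vee) \otimes S$. Since $f \otimes S^\vee$ is a map of super vector spaces, $f$ is regular. As $S$ is indecomposable, $f$ is either zero or invertible.

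So $H$ is a finite-dimensional division superalgebra over $k$: it is $k$, or it is $k[\phi]/(\phi^2 - 1)$, with $\phi$ odd. Suppose that the second case holds. The exchange of factors in $H \otimes H$ is conjugation by the symmetry of $S \otimes S$, which is an even element of $H \otimes H$. The even part of $H \otimes H$ is spanned by $1$ and $\phi \otimes \phi$, so it is commutative, and the exchange fixes $\phi \otimes \phi$. But the exchange sends $\phi \otimes \phi$ to $-\phi \otimes \phi$, a contradiction. Therefore, $H = k$, and $S$ is invertible.
\end{proof}

To descend from $B_j$ to $R_j$, we filter the Amitsur complex by the powers of the ideal of the diagonal, as in the theory of infinitesimal cohomology.

Let $W^{[m]}$ be the coproduct under $\one$ of $m+1$ copies of $W$. We filter it by letting $F^1$ be the fiber $J^m$ of the fold map $W^{[m]} \to W$, and by setting $F^2 = 0$. This defines a cosimplicial pointed filtered object. Notice that $J^m$ is also the fiber of the sum map $(T^{\oplus n})^{\oplus (m+1)} \to T^{\oplus n}$, so that $J^m \simeq T^{\oplus nm}$.

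By taking free commutative algebras on these pointed filtered objects, we get a cosimplicial filtered algebra with terms $B^{\otimes(m+1)}$ and graded pieces $B \otimes \Sym^sJ^m$. For fixed $m$, a choice of one of the copies of $W$ splits the filtration.

\begin{Def}
For $1 \leq j \leq 3$, let $C_j$ be the cosimplicial filtered algebra obtained from the one above by applying the lax symmetric monoidal functor $\tau_{<j}$ to each $F^s$.
\end{Def}

Because of the splittings, $\gr^sC_j^m \simeq \tau_{<j}(B \otimes \Sym^sJ^m)$. In particular, $C_j/F^1$ is the constant cosimplicial algebra $B_j$. By Lemma \ref{flat}, the truncation kills every summand of $B \otimes \Sym^s(T^{\oplus nm})$ that has a factor $\Sym^rT$ with $r \geq 2$. Hence, for $0 \leq i < j$, there is an isomorphism
\begin{equation}\label{exterior}\num
\pi_i\gr^sC_j^m \cong \Lambda^s(\Z^n \otimes N^m) \otimes T^{s-i} \otimes B_1,
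\end{equation}
natural in $[m]$, where $N^m$ is the kernel of the sum map $\Z^{m+1} \to \Z$. Also, $F^sC_j^m = 0$ for $s > nm$. Since limits commute,
\[\Pic(C_j) \simeq \lim_a\Pic(C_j/F^a), \ \ \ \ \ \Gamma(F^sC_j) \simeq \lim_a\Gamma(F^sC_j/F^aC_j).\]

\begin{Lem}\label{descent}
Let $1 \leq j \leq 3$.
\begin{enumerate}
\item[(i)] The maps $\Pic(R_j) \to \Pic(C_j)$ and $\Gamma(R_j) \to \Gamma(C_j)$ are equivalences.
\item[(ii)] The group $\pi_d\Gamma(\gr^sC_j)$ vanishes unless $d$ is even and $-s \leq d < j-s$.
\item[(iii)] The map $\pi_d\Gamma(\gr^sC_3) \to \pi_d\Gamma(\gr^sC_j)$ is an isomorphism for $d < j-s$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{flat}, the cosimplicial algebra underlying $C_j$ is the Amitsur complex of $R_j \to B_j$. The functor $B_j \otimes_{R_j} - \simeq \nu K \otimes -$ is conservative and preserves limits. By the Barr-Beck-Lurie theorem (see \cite[Section 4.7]{HA}), modules satisfy descent along $R_j \to B_j$. The functor is also $t$-exact, so connective modules satisfy descent too. This proves (i).

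The cosimplicial abelian group $\Z^n \otimes N^\bullet$ corresponds, under the Dold-Kan equivalence, to $\Z^n$ placed in degree one. By the dual of the d\'ecalage formula $L\Lambda^s(V[1]) \simeq \Gamma^s(V)[s]$, where $\Gamma^s$ denotes the divided power \cite[I.4.3.2.1]{Illusie}, the cohomology of $\Lambda^s(\Z^n \otimes N^\bullet)$ is a free abelian group $H^s$, concentrated in degree $s$. By (\ref{gammaB}) and (\ref{exterior}), the homotopy spectral sequence of the totalization collapses and gives
\[\pi_{i-s}\Gamma(\gr^sC_j) \cong H^s \otimes \pi_{i-s}K, \ \ \ 0 \leq i < j,\]
with all other homotopy groups equal to zero. This proves (ii) and (iii).
\end{proof}

\begin{Lem}\label{Rtwo}
The algebra $R_2$ is standard, and $\Pic(R_2)$ has a point of degree one.
\end{Lem}

\begin{proof}
By Lemma \ref{descent},\,(ii), the groups $\pi_{-1}\Gamma(\gr^sC_j)$ vanish. Thus, by Lemmas \ref{base} and \ref{step}, every $C_j/F^a$ is standard. Also, for $s \geq 4$, the spectrum $\Gamma(\gr^sC_2)$ lies in degrees $< -2$. Hence, Lemmas \ref{fiber} and \ref{descent},\,(i) give
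\begin{equation}\label{four}\num
\Pic(R_2) \simeq \Pic(C_2) \simeq \Pic(C_2/F^4).
\end{equation}
In particular, $R_2$ is standard.

Next we compare the two filtrations on the group
\[G = \pi_{-2}\Gamma(R_3) \cong \pi_{-2}\Gamma(C_3).\]
By Lemma \ref{descent},\,(ii), the groups $F^aG = \pi_{-2}\Gamma(F^aC_3)$ are subgroups of $G$, with $F^2G = G$ and $F^5G = 0$, and
\[\pi_{-2}\Gamma(F^aC_3/F^bC_3) \cong F^aG/F^bG.\]
The group $\pi_{-2}\Gamma(R_j)$ has a similar filtration, for which $F^{j+2} = 0$. By Lemma \ref{descent},\,(iii), the map $G \to \pi_{-2}\Gamma(R_j)$ is an isomorphism on the graded pieces of weight $< j+2$. Therefore, it is onto, with kernel $F^{j+2}G$. For $j \in \{1,2\}$, this kernel is also $\pi_{-2}\Gamma(\tau_{[j,2]}\one)$.

Consequently, for $a \in \{2,3\}$, the map $F^aG/F^{a+2}G \to F^aG/F^{a+1}G$ is isomorphic to the map $G_{a-2} \to A^{a,a-2}$. By Lemma \ref{torsion}, $C_3$ satisfies condition (ii) of Lemma \ref{step} for $a = 2$ and $a = 3$. It satisfies condition (i) for $a = 1$.

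Now Lemma \ref{base} gives a point of degree one in $\Pic(C_3/F^1) \simeq \Pic(B_3)$. By three applications of Lemma \ref{step}, it lifts to $\Pic(C_3/F^4)$. We map the lift to $\Pic(C_2/F^4)$ and apply (\ref{four}).
\end{proof}

\begin{Thm}\label{invertible}
If $p \geq 5$, then $\cD$ contains an invertible object of degree one.
\end{Thm}

\begin{proof}
Give $\one$ the Whitehead filtration, so that $\one/F^a = R_a$. By Lemma \ref{polynomial}, $\pi_{-1}\Gamma(\gr^a) = A^{a+1,a} = 0$. By Lemma \ref{torsion}, condition (ii) of Lemma \ref{step} holds for all $a \geq 2$. Starting from Lemma \ref{Rtwo}, we obtain a point of degree one in $\lim_a\Pic(R_a)$.

Since the $t$-structure is left complete, $\cS_{\geq 0} \simeq \lim_a\Mod_{R_a}(\cS_{\geq 0})$. Thus, $\cS$ has an invertible object of degree one, and we take its image under $\mathrm{Re}$.
\end{proof}

\section{From an invertible object to a nullhomotopy}

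In this final section, we only assume that $p$ is odd. We use two facts from \cite{BSY}. First, the Lubin-Tate construction extends to a functor $\Lambda \mapsto E(\Lambda)$ from perfect $k$-algebras to commutative algebras in $\cC$, with
\[\pi_\ast E(\Lambda) = W(\Lambda)[[u_1, \ldots, u_{n-1}]][u^{\pm 1}]\]
(see \cite[Theorem 2.38]{BSY}). Second, by the chromatic Nullstellensatz, every nonzero commutative algebra in $\cC$ admits a map to $E(k')$, for some algebraically closed extension $k'$ of $k$.

The proof below combines Deligne's method of splitting algebras \cite{Deligne} with the Nullstellensatz, which is used in a similar way in \cite{BSY} to trivialize Thom spectra.

\begin{Lem}\label{split}
Suppose that $\cD$ contains an invertible object $L$ of degree one. Then there is an algebraically closed extension $k'$ of $k$ such that the composition of $\xi$ with $\br(E) \to \br(E(k'))$ is null.
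\end{Lem}

\begin{proof}
The symmetry of $L \otimes L$ is an element of $\pi_0E$ with square one, so it is $\pm 1$. After replacing $L$ by $\Sigma L$ if necessary, we can assume that it is $1$. Then every element of $\Sigma_m$ acts on $L^{\otimes m}$ by a map that is homotopic to the identity.

Any action of $\Z/p$ on an invertible object of $\cD$ is trivial. Indeed, it is classified by a map $B\Z/p \to BGL_1(E)$, and the obstructions to a nullhomotopy lie in the groups $H^d(\Z/p; \pi_{d-1}GL_1(E))$. For even $d$, the coefficients vanish. For odd $d$, the group is the $p$-torsion in the coefficients, which is zero because $p$ is odd.

Let $m = p^r$ and let $P_r = P_{r-1} \wr \Z/p$ be a Sylow $p$-subgroup of $\Sigma_m$. If $P_{r-1}$ acts trivially on $L^{\otimes m/p}$, then the action of $P_r$ on $(L^{\otimes m/p})^{\otimes p}$ is inflated from $\Z/p$. By induction, $P_r$ acts trivially on $L^{\otimes m}$, and hence, the map $\iota \colon L^{\otimes m} \to (L^{\otimes m})_{hP_r}$ is split injective. The composition of $L^{\otimes m} \to \Sym^mL$ with the transfer to $(L^{\otimes m})_{hP_r}$ is
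\[\sum_{g \in P_r \backslash \Sigma_m} \iota \circ g \simeq [\Sigma_m : P_r] \cdot \iota.\]
Therefore, $L^{\otimes m} \to \Sym^mL$ is split injective too.

Let $\Sym L$ be the free commutative algebra on $L$ in $\cD$. Inverting its generator gives a commutative algebra
\[N = \colim_m \, L^{\otimes -m} \otimes \Sym L,\]
with $L \otimes N \simeq N$ as $N$-modules. The map from $K$ to $K \otimes L^{\otimes -m} \otimes \Sym L$ is split injective whenever $m$ is a power of $p$. Since $K$ is compact, $N$ is nonzero.

The degree zero part $N_0$ of $N$ is thus a nonzero commutative algebra in $\cC$. The functor
\[N \otimes_{N_0} - \colon \Mod_{N_0}(\cC) \to \Mod_N(\cD)\]
is fully faithful, with right adjoint $X \mapsto X_0$. The right adjoint is conservative, because $X_i \simeq L^{\otimes i} \otimes X_0$ for each $N$-module $X$. Hence, the functor is an equivalence.

Choose a map $N_0 \to E(k')$. Then the composition
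\[\cD \to \Mod_N(\cD) \simeq \Mod_{N_0}(\cC) \to \Mod_{E(k')}(\cC)\]
is a map of commutative algebras in $\PrC$. By the universal property of the colimit in Definition \ref{graded} (compare \cite{ACB}), it defines a symmetric monoidal transformation from the base change of $i \mapsto \cD_i$ to the constant functor at the unit. Such a transformation is an equivalence, since every object of $\Z/\ell$ is invertible. This is the required nullhomotopy.
\end{proof}

To return from $k'$ to $k$, we use the point of view of Serre's proalgebraic groups \cite{Serre}.

\begin{Lem}\label{fields}
If $k'$ is an algebraically closed extension of $k$, then the map
\[[H\Z/\ell, \Sigma\pic(E(k))] \to [H\Z/\ell, \Sigma\pic(E(k'))]\]
is injective.
\end{Lem}

\begin{proof}
Consider the perfect $k$-algebras of cardinality at most that of $k'$, with the faithfully flat topology. Call a functor $F$ from these to abelian groups {\em algebraic} if its sheafification is represented by a perfect affine group scheme $G$, and $F(\Omega) \to G(\Omega)$ is bijective for every algebraically closed field $\Omega$.

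The representable sheaves are closed under kernels, cokernels, and extensions. Also, a faithfully flat homomorphism of affine group schemes is surjective on points with values in an algebraically closed field (see \cite[III, \S 3, no.~7]{DG}). Since sheafification is exact, the algebraic functors are closed under kernels, cokernels, and extensions.

For a perfect $k$-algebra $\Lambda$, let $Y(\Lambda)$ be the union of the components of $E(\Lambda)$ and $\Sigma E(\Lambda)$ in $\pic(E(\Lambda))$. If $\Lambda$ is a field, then this is all of $\pic(E(\Lambda))$. The functor $\pi_0Y$ has the value $\Z/2$ on nonzero algebras. Its other nonzero homotopy groups are the group of units and the additive group of $W(\Lambda)[[u_1, \ldots, u_{n-1}]]$, and these functors are representable. By induction on the number of cells, $[V, \Sigma Y(-)]$ is algebraic for every finite spectrum $V$. In particular,
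\[[V, \Sigma Y(k)] \to [V, \Sigma Y(k')]\]
is injective.

Write $H\Z/\ell = \colim_m V_m$, with each $V_m$ finite. By the Milnor sequence, it remains to show that $\lim^1_m G_m(k) = 0$, where $G_m$ is the group scheme associated to $[\Sigma V_m, \Sigma Y(-)]$. This group is the cokernel, on $k$-points, of the endomorphism $1 - \mathrm{shift}$ of the affine group scheme $\prod_m G_m$. The composition of this endomorphism with the projection to any finite initial product has a section. Thus, the endomorphism is injective on coordinate rings, so it is faithfully flat, and hence, surjective on $k$-points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{invertible}, $\cD$ has an invertible object of degree one. Tensoring with it gives a $\cC$-linear equivalence $\cC \simeq \cD_1$. Hence, $\xi$ vanishes on $\pi_0$, and it lifts to a map
\[\xi' \colon H\Z/\ell \to \tau_{\geq 1}\br(E) \simeq \Sigma\pic(E).\]
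Choose $k'$ as in Lemma \ref{split}. The map
\[[H\Z/\ell, \Sigma\pic(E(k'))] \to [H\Z/\ell, \br(E(k'))]\]
is injective, since the fiber of $\Sigma\pic(E(k')) \to \br(E(k'))$ is concentrated in degree $-1$. Therefore, $\xi'$ becomes null over $k'$. By Lemma \ref{fields}, $\xi'$ is null, and so is $\xi$.
\end{proof}

\begin{Rk}\label{small}
Since $\Sym^pT$ is only $(p-2)$-connective, the proof of Lemma \ref{flat} does not extend to $p = 2$ or $p = 3$. For $p = 3$, the rest of the argument shows that Theorems \ref{closed} and \ref{main} hold at any height for which the conclusion of Lemma \ref{Rtwo} holds for every graded extension. For $p = 2$, the proofs of Lemmas \ref{base} and \ref{split} would also have to be changed.
\end{Rk}

\end{document}
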